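\documentclass[aps,prd,reprint,amsmath,amssymb,fleqn]{revtex4-2}
\begin{document}

\title{Nonlinear spin transport on rotating horizons in rank-two string-Carroll hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the rank-two string-Carroll limit of the canonical stress--spin Ward system on a general Killing horizon, to all orders in the spin. The horizon may rotate or be extremal, and it needs no spatial symmetry. The ideal equation of state may depend arbitrarily on the polarization, so thermodynamic spin feedback is retained. The limiting stationary flow obeys two algebraic relations on each radial line. We prove that its supersonic part approximates exact solutions with an error $\mathcal O(\lambda)$ in the near-horizon parameter $\lambda=\epsilon^2$. The force is $\mathcal R^{(L)}s_\parallel-\frac12(d\varpi)_{ab}s^{ab}$, where $\varpi$ is the rotation one-form of the horizon. The second term is absent from the spherical linear theory of Lobos and Pantig. It enters one order earlier and survives the Frenkel condition. In four dimensions, the dipole moment of its coefficient is $8\pi$ times the horizon angular momentum. For a nonextremal horizon and constant squared sound speed $\alpha$, the limiting flow ends in a fold, crosses the sonic point, or stays supersonic according as a spin coupling is below, equal to, or above $[(1+\alpha)^{1+\alpha}/(4\alpha)^\alpha]^{1/(1-\alpha)}$. Without any expansion, we also construct global transonic flows and their accretion rates for static spherical black holes and for the five-dimensional Myers--Perry black hole with equal angular momenta.
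\end{abstract}

\maketitle

\section{Introduction}

The evolution of a black-hole horizon can be written as a set of Carrollian conservation laws \cite{Donnay}. A thin layer outside a nonextremal horizon has two degenerate directions and is described by the string-Carroll expansion \cite{Bagchi23}. Reference~\cite{Bagchi26} develops this geometry for generic black objects and studies particles and scalar fields on it. Reference~\cite{Shinde} relates it to extremal throats.

A relativistic fluid with spin carries a stress tensor and a spin current, coupled by Ward identities \cite{Hongo,Gallegos}. Its ideal constitutive relations, including the dependence of the pressure on the spin potential, are given in Refs.~\cite{Gallegos,Armas}. A different perfect spin fluid, with symmetric stress, has a symmetric hyperbolic formulation \cite{Abboud}. Shukla et al.\ take the rank-one Carroll limit of separately conserved stress and spin currents \cite{Shukla}.

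The closest work is that of Lobos and Pantig \cite{LP}. They take the rank-two limit with the Riemann--spin force included and apply it to static, spherical, nonextremal horizons. Their stationary response is linear in the spin and appears at order $\lambda^2$. It is carried only by the longitudinal boost component, so it vanishes under the Frenkel condition. It also has a pole at the sonic point. They list rotation, extremality, quadratic spin feedback, the sonic layer, and global accretion among the open problems.

Several ingredients that we need are known in other settings. Wald found the force between a rotating body and a spinning particle \cite{Wald}. The Gaussian curvature of a horizon and the curl of its rotation one-form define the horizon multipoles \cite{AEPV}. Spinless spherical accretion is fixed by a critical-point condition \cite{Michel,Chaverra,Babichev}. Capasso and Sarkar examined a spinning-fluid action on Kerr, where the equatorial dust solution they studied is unpolarized \cite{Capasso}.

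We obtain three results. First, we solve the limiting system on an arbitrary Killing horizon, with full spin feedback, and prove that exact solutions converge to this solution. Rotation opens a transverse spin channel at order $\lambda$ in the weights of Ref.~\cite{LP}. Second, we decide when the limiting flow can pass through the sonic point. Third, we solve the unexpanded equations from infinity to the horizon on two families of black holes. One family rotates, and both include extremal members.

The fluid is ideal, neutral probe matter on a smooth torsion-free background of dimension $d\geq4$. All currents are in the canonical pseudo-gauge. The convergence result concerns the supersonic side of the sonic surface. Passage through that surface is established for the limiting equations and for the two exact families.

Section~\ref{sec:ward} specifies the closure. Section~\ref{sec:limit} derives the limit and the convergence result, and Sec.~\ref{sec:sonic} treats the response and the sonic point. Section~\ref{sec:global} constructs the global flows. Section~\ref{sec:bh} evaluates the results for particular black holes. The appendices contain the frame algebra, the hyperbolic estimate, and analytic checks.

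\section{Ward identities and ideal closure with spin feedback}
\label{sec:ward}

Our signature is $(-,+,\ldots,+)$, and $[\nabla_\mu,\nabla_\nu]X^\sigma=R^\sigma{}_{\tau\mu\nu}X^\tau$. With the signs of Ref.~\cite{LP}, the Ward identities are
\begin{equation}
\begin{aligned}
\nabla_\mu T^{\mu\nu}&=-\tfrac12R^\nu{}_{\mu\sigma\tau}S^{\mu\sigma\tau},\\
\nabla_\mu S^{\mu\sigma\tau}&=-2T^{[\sigma\tau]}.
\end{aligned}
\label{eq:ward}
\end{equation}
Let $n^\mu=nu^\mu$ be the conserved particle current. The spin per particle is $\varsigma s^{\mu\nu}$, where $\varsigma$ is a constant and $s^{\mu\nu}=-s^{\nu\mu}$ is the polarization. No supplementary condition is imposed.

The equation of state is a smooth energy density $\mathcal E(n^\mu,s^{\mu\nu})$, invariant under orthochronous Lorentz transformations. Define
\begin{equation}
\begin{gathered}
p_\mu=-\frac{\partial\mathcal E}{\partial n^\mu},\qquad h=-u^\mu p_\mu,\\
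P=nh-\mathcal E,\qquad c_s^2=\frac{\partial\ln h}{\partial\ln n}.
\end{gathered}
\end{equation}
These are the momentum and enthalpy per particle, the pressure, and the squared sound speed. The currents are
\begin{equation}
T^{\mu\nu}=n^\mu p^\nu+Pg^{\mu\nu},\qquad
S^{\mu\sigma\tau}=\varsigma n^\mu s^{\sigma\tau}.
\end{equation}
This is the ideal spin fluid of Refs.~\cite{Gallegos,Armas}, written in Carter's convective variables \cite{Carter}. If $\mathcal E$ does not depend on $s$, it is the barotropic closure of Ref.~\cite{LP}. The two susceptibilities of that reference, with their feedback restored, correspond to
\begin{equation}
\mathcal E=\mathcal E_0(n)+\frac{(\varsigma n)^2}{2}
\left(\frac{s_{\rm R}^2}{\chi_{\rm R}}-\frac{s_{\rm B}^2}{\chi_{\rm B}}\right).
\end{equation}
Here $s_{\rm R}$ and $s_{\rm B}$ are the magnitudes of the rotation and boost parts of $s$ in the rest frame.

With $D=u^\mu\nabla_\mu$, the equations of motion are
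\begin{subequations}\label{eq:eom}
\begin{align}
\nabla_\mu n^\mu&=0,\label{eq:eoma}\\
nDp_\nu+\nabla_\nu P&=-\frac{\varsigma}{2}nR_{\nu\mu\sigma\tau}u^\mu s^{\sigma\tau},\label{eq:eomb}\\
\varsigma Ds^{\mu\nu}&=p^\mu u^\nu-u^\mu p^\nu.\label{eq:eomc}
\end{align}
\end{subequations}
The $u^\nu$ projection of Eq.~\eqref{eq:eomb} follows from Eq.~\eqref{eq:eomc}. To see this, set $X_{\mu\nu}=\partial\mathcal E/\partial s^{\mu\nu}$. Then $dP=-n^\mu dp_\mu-X_{\mu\nu}ds^{\mu\nu}$, so the projection reads $X_{\mu\nu}Ds^{\mu\nu}=0$. Invariance of $\mathcal E$ under the Lorentz transformation generated by $X$ gives $X_{\mu\nu}p^\mu n^\nu=0$, because ${\rm tr}(X[X,s])=0$. This is the required identity.

For a Killing vector $\xi$, the current $T^{\mu\nu}\xi_\nu+\frac12S^{\mu\sigma\tau}\nabla_\sigma\xi_\tau$ is conserved \cite{LP}. If the flow is invariant under $\xi$, then
\begin{equation}
B_\xi=-p_\mu\xi^\mu-\frac{\varsigma}{2}s^{\sigma\tau}\nabla_\sigma\xi_\tau,\qquad DB_\xi=0.
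\label{eq:bernoulli}
\end{equation}
This is the fluid form of Dixon's conserved quantity \cite{Dixon}. Given Eqs.~\eqref{eq:eoma} and \eqref{eq:eomc}, it is equivalent to the $\xi^\nu$ projection of Eq.~\eqref{eq:eomb}.

Split an orthonormal frame into longitudinal directions $i=0,1$ and transverse directions $a=2,\ldots,d-1$. We call a state \emph{aligned} if $u^a=0$ and $s^{ia}=0$, and we write $s_\parallel=s^{01}$. An aligned $s$ is unchanged by longitudinal boosts and by reversing all transverse axes. For such $s$, the function $\mathcal E$ is even in $n^a$ and is independent of the longitudinal rapidity. Therefore
\begin{equation}
p_\mu=hu_\mu\qquad\text{in an aligned state},
\label{eq:aligned}
\end{equation}
and the torque in Eq.~\eqref{eq:eomc} vanishes.

An aligned state is \emph{admissible} if $h>0$, $0<c_s<1$, and the matrix $K_{ab}=-\partial^2\mathcal E/\partial n^a\partial n^b$ is positive definite. At $s=0$, one has $K_{ab}=(h/n)\delta_{ab}$, so the last condition holds for weak polarization.

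\section{String-Carroll limit on a general Killing horizon}
\label{sec:limit}

Let the horizon have a compact cross section $\mathcal S$, generator $\chi=\partial_v$, and constant surface gravity $\kappa\geq0$. In Gaussian null coordinates \cite{KL},
\begin{align}
ds^2={}&-f\,dv^2+2\,dv\,dr\nonumber\\
&+\gamma_{AB}(d\theta^A+r\omega^Adv)(d\theta^B+r\omega^Bdv).
\end{align}
The functions $f$, $\omega^A$, and $\gamma_{AB}$ depend smoothly on $(r,\theta^A)$, and $f=2\kappa r+\mathcal O(r^2)$. We assume no field equation and no further symmetry. The null vectors
\begin{equation}
k=\partial_v+\tfrac12f\partial_r-r\omega^A\partial_A,\qquad l=-\partial_r
\end{equation}
satisfy $k\cdot l=-1$. Set $e_0=(k+l)/\sqrt2$ and $e_1=(k-l)/\sqrt2$, and let $e_a$ be an orthonormal frame of $\gamma_{AB}$.

We first determine the curvature on the horizon. The pullback of $\chi_\mu dx^\mu$ to the horizon vanishes, and so does the pullback of its exterior derivative. The Killing equation then shows that $\nabla_X\chi$ is normal to the horizon for every tangent vector $X$. Thus $\nabla_X\chi=\varpi(X)\chi$, which defines the rotation one-form $\varpi$. For tangent vectors $X$ and $Y$, it follows that \cite{ABL}
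\begin{equation}
R(X,Y)\chi=d\varpi(X,Y)\,\chi.
\label{eq:horizon-curvature}
\end{equation}
Also, $\iota_\chi d\varpi=\mathcal L_\chi\varpi-d\kappa=0$. Contracting Eq.~\eqref{eq:horizon-curvature} with $e_a$ and with $l$ gives, at $r=0$,
\begin{equation}
\begin{gathered}
R_{kakb}=R_{kabc}=R_{klka}=0,\\
R_{01ab}=-(d\varpi)_{ab}.
\end{gathered}
\label{eq:weights}
\end{equation}

Now put $r=\lambda\rho$ with $\lambda=\epsilon^2$. This gives the rank-two scaling of Ref.~\cite{LP}. The vectors
\begin{equation}
\begin{aligned}
E_+&=k=\partial_v+\frac{f}{2\lambda}\partial_\rho-\lambda\rho\,\omega^A\partial_A,\\
E_-&=\lambda l=-\partial_\rho,\\
E_a&=\epsilon e_a
\end{aligned}
\label{eq:frame}
\end{equation}
form a normalized null frame of $g/\lambda$. Tensor components will refer to the physical frame $E_I/\epsilon=(k/\epsilon,\epsilon l,e_a)$. Let $\widetilde\nabla_I$ be the covariant derivative along $E_I$. Multiplying Eqs.~\eqref{eq:eom} by $\epsilon$ gives
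\begin{subequations}\label{eq:scaled}
\begin{align}
\widetilde\nabla_I(nu^I)&=0,\\
nu^I\widetilde\nabla_Ip_J+E_JP&=-\frac q2nR_{JIKL}u^Is^{KL},\\
u^I\widetilde\nabla_Is^{KL}&=b\,(p^Ku^L-u^Kp^L),
\end{align}
\end{subequations}
where $q=\epsilon\varsigma$ and $b=\epsilon/\varsigma$. We treat $\epsilon$, $q$, and $b$ as independent parameters, holding the function $\mathcal E$ fixed, and impose $qb=\lambda$ at the end. Bounded $q$ and $b$ cover all spins from $\varsigma\sim\epsilon$ to $\varsigma\sim\epsilon^{-1}$.

Every coefficient in Eqs.~\eqref{eq:scaled} is smooth at $\epsilon=0$. Appendix~\ref{app:estimate} shows this for the connection, whose limit is that of
\begin{equation}
-2\kappa\rho\,dv^2+2\,dv\,d\rho
\end{equation}
times a flat transverse space. For the curvature, let $w$ be the number of $+$ indices minus the number of $-$ indices of a component. That component is $\epsilon^{-w}$ times its value in the frame $(k,l,e_a)$ at $r=\lambda\rho$. The components with $w>0$ are those in the first line of Eq.~\eqref{eq:weights}, so they are $\mathcal O(\epsilon^{2-w})$. Thus all components are smooth in $\epsilon$. Those with an odd number of transverse indices have $w=\pm1$ and vanish at $\epsilon=0$.

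At $\epsilon=0$, Eqs.~\eqref{eq:scaled} contain no derivative along $\mathcal S$. For a stationary flow, meaning one invariant under $\chi$, they are ordinary differential equations in $\rho$. Write
\begin{equation}
u^IE_I=\sqrt{1+u^au_a}\,\frac{e^\eta E_++e^{-\eta}E_-}{\sqrt2}+u^aE_a.
\end{equation}
For an aligned flow at $\epsilon=0$, let $z=(e^\eta E_+-e^{-\eta}E_-)/\sqrt2$ and define
\begin{equation}
U=-u^\rho=\frac{e^{-\eta}-\kappa\rho e^\eta}{\sqrt2},\qquad
V=\frac{U}{\sqrt{U^2+2\kappa\rho}}.
\end{equation}
Then $z_v=U$ and $z^\rho=-u_v=\sqrt{U^2+2\kappa\rho}$. For $\kappa>0$, $V$ is the inflow speed measured by Rindler observers. It equals one at the horizon.

The limiting equations admit aligned solutions. The torque vanishes by Eq.~\eqref{eq:aligned}, and the limiting connection is a longitudinal boost. Hence $s_\parallel$ and $s^{ab}$ are independent of $\rho$. The transverse force vanishes because it involves only curvature components with $w=\pm1$. The longitudinal force is $qn\mathcal Fz_J$, where
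\begin{equation}
\begin{gathered}
\mathcal F=\tfrac12R_{01KL}s^{KL}
=\mathcal R^{(L)}s_\parallel-\tfrac12(d\varpi)_{ab}s^{ab},\\
\mathcal R^{(L)}=R_{0101}\big|_{r=0}.
\end{gathered}
\label{eq:force}
\end{equation}
The continuity equation is $\partial_\rho(nU)=0$. The $\partial_v$ projection of the momentum equation is $\partial_\rho(hu_v)=-q\mathcal F$. With a subscript $h$ for horizon values and $B=h_hU_h$, they integrate to
\begin{subequations}\label{eq:limit}
\begin{align}
nU&=n_hU_h,\\
h(n,s)\sqrt{U^2+2\kappa\rho}&=B+q\mathcal F\rho.\label{eq:limitb}
\end{align}
\end{subequations}
The quantities $n_h$, $U_h$, $s$, and $\mathcal F$ may all vary over $\mathcal S$. Equations~\eqref{eq:limit} hold to all orders in $q$ and $s$, and they do not involve $b$.

After eliminating $U$, the logarithmic derivative of the left side of Eq.~\eqref{eq:limitb} with respect to $n$ is $c_s^2-V^2$. The branch starting at the horizon is therefore smooth as long as $V>c_s$.

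We can now state the convergence result. Call a component even or odd according to its number of transverse indices.

\emph{Prescribe horizon data whose even components $(n,\eta,s_\parallel,s^{ab})$ are smooth functions of $(\theta^A,\lambda)$, with $n>0$. Let the odd components $(u^a,s^{ia})$ be $\epsilon$ times smooth functions of $(\theta^A,\lambda)$. Let $(q,b)$ range over a compact set. Suppose that the solution \eqref{eq:limit} with the $\lambda=0$ data exists on $[0,\rho_*]\times\mathcal S$, is admissible, and has $V>c_s$ there. Then, for all sufficiently small $\epsilon$, Eqs.~\eqref{eq:scaled} have a unique smooth stationary solution with these data on $0\leq r\leq\lambda\rho_*$. It depends smoothly on $\epsilon$, $q$, $b$, and any parameters of the data, and}
\begin{equation}
\begin{aligned}
(n,\eta,s_\parallel,s^{ab})&=(n,\eta,s_\parallel,s^{ab})_{\rm lim}+\mathcal O(\lambda),\\
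(u^a,s^{ia})&=\mathcal O(\epsilon).
\end{aligned}
\label{eq:convergence}
\end{equation}
\emph{The estimates are uniform in $(q,b)$. They remain valid after any fixed number of derivatives in $\rho$, $\theta^A$, $q$, $b$, and the data parameters.}

For admissible horizon data, some $\rho_*>0$ always exists, because $V=1$ at $\rho=0$.

The proof has two parts. Appendix~\ref{app:estimate} shows that the stationary system is symmetric hyperbolic near the limiting solution, with $\rho$ as the evolution variable. An energy estimate then gives existence up to $\rho_*$, uniqueness, and smooth dependence on $\epsilon$ of either sign.

The orders in Eq.~\eqref{eq:convergence} follow from a symmetry. The replacement $\epsilon\to-\epsilon$ fixes $E_\pm$, reverses $E_a$, and reverses exactly the odd components of the connection and curvature. Since $\mathcal E$ is invariant under transverse reflection, this replacement is undone by reversing $u^a$ and $s^{ia}$. The data have the same symmetry. By uniqueness, the even components are even functions of $\epsilon$ and the odd components are odd functions. Taylor's theorem gives Eq.~\eqref{eq:convergence}.

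\section{Analytic spin response and the sonic point}
\label{sec:sonic}

We first extract the term linear in the spin. Multiply the horizon polarization by an amplitude, and let $\Delta$ denote the derivative with respect to that amplitude at zero. Lorentz invariance forbids a term linear in $s$ in $\mathcal E$. The linearized density and velocity are therefore sourced only by the curvature force and are exactly proportional to $q$.

Linearizing Eq.~\eqref{eq:limitb} gives $(c_s^2-V^2)\Delta n/n=q\mathcal F\rho/B$. The identity $\sqrt2e^{-\eta}=U+\sqrt{U^2+2\kappa\rho}$ gives $\Delta\eta=V\Delta n/n$. By Eq.~\eqref{eq:convergence}, the exact solutions obey
\begin{equation}
\begin{aligned}
\frac{\Delta n}{n}&=-\frac{q\mathcal F\rho}{B(V^2-c_s^2)}+\mathcal O(q\lambda),\\
\Delta\eta&=-\frac{qV\mathcal F\rho}{B(V^2-c_s^2)}+\mathcal O(q\lambda).
\end{aligned}
\label{eq:response}
\end{equation}
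Here $V$ and $c_s$ are evaluated on the spinless limiting flow. The equation of state is arbitrary.

To compare with Ref.~\cite{LP}, set $\varsigma=1$, so that $q=\epsilon$. That reference assigns the weights
\begin{equation}
s^{ab}\sim\epsilon,\qquad s^{ia}\sim\epsilon^2,\qquad s_\parallel\sim\epsilon^3.
\end{equation}
The boost term in Eq.~\eqref{eq:force} then gives a response of order $\lambda^2$, which is their result. The rotation term gives a response of order $\lambda$, and it dominates wherever it is nonzero. An aligned flow satisfies the Frenkel condition $s^{\mu\nu}u_\nu=0$ precisely when $s_\parallel=0$. The rotation term is unaffected by this condition.

Equation~\eqref{eq:limit} also determines what happens at the pole of Eq.~\eqref{eq:response}. Its radial derivative is
\begin{equation}
(c_s^2-V^2)\partial_\rho\ln n
=\frac{q\mathcal F}{B+q\mathcal F\rho}-\frac{\kappa}{U^2+2\kappa\rho}.
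\end{equation}
A differentiable sonic crossing therefore requires
\begin{equation}
q\mathcal F=\frac{\kappa h}{\sqrt{U^2+2\kappa\rho}}
\end{equation}
at the sonic point. For $\kappa>0$, this is impossible unless the spin force points outward. In particular, the spinless limiting flow cannot be continued differentiably through its sonic point for any equation of state.

A complete classification is possible for
\begin{equation}
\mathcal E=C(u,s)\,n^{1+\alpha}+\text{constant},\qquad 0<\alpha<1,
\label{eq:eos}
\end{equation}
where $C$ is any positive Lorentz-invariant function. This is the affine family of Ref.~\cite{LP} with arbitrary spin feedback. On an aligned flow with constant $s$, one has $h\propto n^\alpha$ and $c_s^2=\alpha$. For $\kappa>0$, define
\begin{equation}
x=\frac{\kappa\rho}{2U_h^2},\qquad \beta=\frac{2q\mathcal FU_h}{\kappa h_h}.
\end{equation}
Using $U/U_h=2V\sqrt{x/(1-V^2)}$, Eqs.~\eqref{eq:limit} become
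\begin{subequations}
\begin{align}
V^\alpha(1-V^2)^{(1-\alpha)/2}&=\frac{(4x)^{(1-\alpha)/2}}{1+\beta x},\label{eq:separated}\\
\frac n{n_h}&=\frac{\sqrt{1-V^2}}{2V\sqrt x}.
\end{align}
\end{subequations}
For the spherical boost channel, Ref.~\cite{LP} wrote an equivalent relation as a generating form valid to first order in the spin. Here it is exact in $\beta$.

The left side of Eq.~\eqref{eq:separated} has a single nondegenerate maximum at $V^2=\alpha$, with value $\alpha^{\alpha/2}(1-\alpha)^{(1-\alpha)/2}$. For $\beta\leq0$, the right side increases without bound. For $\beta>0$, it has a single nondegenerate maximum at $\beta x=(1-\alpha)/(1+\alpha)$, with value
\begin{equation}
2^{-\alpha}(1+\alpha)^{(1+\alpha)/2}
\left(\frac{1-\alpha}{\beta}\right)^{(1-\alpha)/2}.
\end{equation}
The two maxima are equal at
\begin{equation}
\beta_c=\left[\frac{(1+\alpha)^{1+\alpha}}{(4\alpha)^\alpha}\right]^{1/(1-\alpha)}.
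\label{eq:threshold}
\end{equation}
There are three cases.

For $\beta<\beta_c$, the right side reaches the maximum of the left side at some $x_f$, with positive slope. There is no solution for $x$ slightly larger than $x_f$. The flow ends in a fold, with $V-\sqrt\alpha\propto(x_f-x)^{1/2}$.

For $\beta=\beta_c$, subtract each side from the common maximum. Each difference is the square of an analytic function with a simple zero. Equating these functions up to sign gives two analytic branches. The horizon flow continues along the one on which $V$ decreases, and it is subsonic for all larger $x$.

For $\beta>\beta_c$, the right side never reaches the maximum of the left side. The flow is supersonic for every $x>0$.

The logarithm of the bracket in Eq.~\eqref{eq:threshold} is strictly concave and vanishes at $\alpha=0$ and $\alpha=1$. Thus $\beta_c>1$. Since $\beta$ is proportional to $\epsilon\varsigma$, weakly polarized matter lies in the first case. The other two cases require $\varsigma\mathcal F/h\gtrsim\kappa/\epsilon$. They belong to the Ward system but lie outside the usual small-spin regime.

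For $\kappa=0$, one has $V=1$ throughout the layer, and Eqs.~\eqref{eq:limit} give
\begin{equation}
\frac n{n_h}=\left(1+\frac{q\mathcal F\rho}{B}\right)^{-1/(1-\alpha)}
\end{equation}
as long as the bracket is positive. This describes the layer $r=\mathcal O(\lambda)$ at an extremal horizon. It does not describe the wider throat.

\section{Exact global accretion with spin}
\label{sec:global}

The flows above have Killing energy of order $\epsilon$. Matter arriving from infinity has Killing energy of order one, and its sonic point lies at a finite distance. We now solve Eqs.~\eqref{eq:eom} for such matter on backgrounds of the form
\begin{equation}
ds^2=-\mathcal N^2dt^2+\frac{N^2}{\mathcal N^2}dr^2+ds_\perp^2.
\end{equation}
The functions $\mathcal N^2$ and $N>0$ are smooth, $\mathcal N(r_h)=0$, and $\mathcal N>0$ for $r>r_h$. The zero of $\mathcal N^2$ may be double. Let $\mathcal A(r)$ be the radial factor in the volume element of $ds_\perp^2$.

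The first family is static and spherical in $d=4$, with $ds_\perp^2=r^2d\Omega_2^2$ and $\mathcal A=r^2$. Define
\begin{equation}
\widehat\kappa(r)=\frac{(\mathcal N^2)'}{2N}.
\end{equation}
We assume that $\mathcal N\to1$ and $\widehat\kappa\to0$ at infinity.

The second family is the $d=5$ Myers--Perry solution with equal angular momenta \cite{MP,KLR},
\begin{equation}
\begin{gathered}
ds_\perp^2=H^2(d\varphi+A-\Omega\,dt)^2+r^2\widehat g,\\
H^2=r^2+\frac{ma^2}{r^2},\qquad \Omega=\frac{ma}{r^4+ma^2},\\
N=\frac rH,\qquad
\mathcal N^2=N^2\left(1-\frac m{r^2}+\frac{ma^2}{r^4}\right).
\end{gathered}
\end{equation}
Here $\widehat g$ is a round two-sphere of radius $1/2$, and $dA$ is twice its area form. One has $\mathcal A=Hr^2$, and $m>0$ obeys $m\geq4a^2$.

In both families, each point has a $U(1)$ isotropy group. Its fixed set through that point is a leaf with coordinates $(t,r)$ or $(t,r,\varphi)$. The unit bivector $\varepsilon_\perp$ normal to the leaf is proportional to $\nabla\zeta$, where $\zeta$ generates the isotropy. Since $\zeta$ vanishes on the leaf, $\nabla\nabla\zeta=0$ there. Hence $\varepsilon_\perp$ is parallel along the leaf. In the spherical case, its dual $\varepsilon_\parallel=e_0\wedge e_1$ is parallel as well.

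Take a flow that has the symmetries of the background, so that $u$ is tangent to the leaves. Take $s=s_\parallel\varepsilon_\parallel+s_\perp\varepsilon_\perp$ in the spherical case and $s=s_\perp\varepsilon_\perp$ for Myers--Perry. These states are aligned, so Eq.~\eqref{eq:eomc} says exactly that $s_\parallel$ and $s_\perp$ are constant. The Myers--Perry flow also obeys the Frenkel condition.

The normal components of Eq.~\eqref{eq:eomb} vanish by isotropy. For $u^r\neq0$, the leaf is spanned by $u$ and the Killing vectors $\partial_t$ and, when present, $\partial_\varphi$. The full system therefore reduces to Eq.~\eqref{eq:bernoulli} and
\begin{equation}
N\mathcal A\,nu^r=-\Phi,
\end{equation}
where the constant $\Phi>0$ is the accretion rate per unit solid angle.

Let the fluid be at rest at infinity, with density $n_\infty$, enthalpy $h_\infty$, and $p_\varphi\to0$. Define $\mathcal B=-p_t-\Omega p_\varphi$ and $L=p_\varphi/H$, with $\Omega=L=0$ in the spherical case. There, $\nabla_0\xi_1=\widehat\kappa$ for $\xi=\partial_t$, and Eq.~\eqref{eq:bernoulli} gives
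\begin{equation}
\mathcal B=h_\infty+\varsigma s_\parallel\widehat\kappa(r).
\label{eq:Bsph}
\end{equation}
For Myers--Perry and $\xi=\xi^t\partial_t+\xi^\varphi\partial_\varphi$, the normal part of $d\xi$ comes only from $dA$. Thus
\begin{equation}
\tfrac12\varepsilon_\perp^{\sigma\tau}\nabla_\sigma\xi_\tau
=\frac{H^2}{r^2}(\xi^\varphi-\Omega\xi^t).
\end{equation}
The two conservation laws become $p_\varphi=\varsigma s_\perp(1-H^2/r^2)$ and $-p_t=h_\infty-\varsigma s_\perp\Omega H^2/r^2$. They give
\begin{equation}
\mathcal B=h_\infty-\varsigma s_\perp\Omega(r),\qquad
L=-\frac{\varsigma s_\perp ma^2}{r^4H}.
\label{eq:BMP}
\end{equation}

The normalization of $u$ is now a single algebraic equation for $n(r)$,
\begin{equation}
h(n,s)^2\left(\mathcal N^2+\frac{\Phi^2}{\mathcal A^2n^2}\right)
=\mathcal B^2-\mathcal N^2L^2.
\label{eq:master}
\end{equation}
It is exact for every equation of state. A regular future-directed inflow requires $\mathcal B>\mathcal N|L|$ on $[r_h,\infty)$, which we assume from now on. This inequality holds for small spin.

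The constant $\Phi$ is selected by the classical critical-point argument \cite{Michel,Chaverra}. For the family \eqref{eq:eos}, define the radial speed $V$ and a function $Y$ by
\begin{equation}
\begin{gathered}
\frac{V}{\sqrt{1-V^2}}=\frac{\Phi}{\mathcal N\mathcal An},\\
Y(r)=\mathcal A\,\mathcal N^{1-1/\alpha}
\left(\frac{\mathcal B^2-\mathcal N^2L^2}{h_\infty^2}\right)^{1/(2\alpha)}.
\end{gathered}
\end{equation}
Equation~\eqref{eq:master} separates as
\begin{equation}
V(1-V^2)^{(1-\alpha)/(2\alpha)}=\frac{\Phi}{n_\infty Y(r)}.
\label{eq:global}
\end{equation}
The function $Y$ diverges at $r_h$ and at infinity. A regular flow has $V=1$ at the horizon and $V\to0$ at infinity. The left side must therefore attain its maximum somewhere, and it can never exceed that maximum. This forces
\begin{equation}
\Phi=n_\infty\sqrt\alpha\,(1-\alpha)^{(1-\alpha)/(2\alpha)}\min_{r>r_h}Y(r).
\label{eq:rate}
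\end{equation}

Suppose that the minimum is attained at only one radius $r_s$ and is nondegenerate. The flow must then use the root $V>\sqrt\alpha$ for $r<r_s$ and the root $V<\sqrt\alpha$ for $r>r_s$. It is unique, and the square-root argument of Sec.~\ref{sec:sonic} shows that it is smooth at $r_s$.

The flow is also smooth at the future horizon. Equation~\eqref{eq:master} has a simple root at $\mathcal N=0$, because $h/n$ is strictly monotone, and the supersonic branch tends to that root. Introduce ingoing coordinates by adding $N\,dr/\mathcal N^2$ to $dt$ and $\Omega N\,dr/\mathcal N^2$ to $d\varphi$. The remaining velocity component is then
\begin{equation}
u^v=\frac{1+L^2/h^2}{\mathcal B/h+\Phi/(\mathcal An)},
\end{equation}
which is smooth.

Appendix~\ref{app:checks} verifies the condition on the minimum for all sufficiently small spins on every Reissner--Nordstr\"om and equal-spin Myers--Perry black hole, including the extremal ones. Differentiating Eq.~\eqref{eq:rate} at zero spin, with $n_\infty$ and $h_\infty$ fixed, gives
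\begin{equation}
\Delta\ln\Phi=\frac{\varsigma}{\alpha h_\infty}
\begin{cases}
s_\parallel\widehat\kappa(r_s),&\text{spherical},\\
-s_\perp\Omega(r_s),&\text{Myers--Perry}.
\end{cases}
\label{eq:shift}
\end{equation}
The global response has no sonic pole, because the accretion rate adjusts to keep the flow regular.

\section{Black-hole applications and comparison with the spherical theory}
\label{sec:bh}

In four dimensions, write $s_\perp=s^{23}$ and $\mathcal R^{(T)}=R_{0123}=-(d\varpi)_{23}$. The force coefficient is
\begin{equation}
\mathcal F=\mathcal R^{(L)}s_\parallel+\mathcal R^{(T)}s_\perp.
\end{equation}
Suppose that $\mathcal S$ is an axisymmetric sphere with area form $\varepsilon_{\mathcal S}$ and axial Killing vector $\phi$. Define $Z$ by $dZ=\iota_\phi\varepsilon_{\mathcal S}$. Integration by parts gives
\begin{align}
\oint Z\,\mathcal R^{(T)}\varepsilon_{\mathcal S}
&=\oint dZ\wedge\varpi\nonumber\\
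&=-\oint\varpi(\phi)\,\varepsilon_{\mathcal S}=8\pi J_H,
\label{eq:sumrule}
\end{align}
where $J_H$ is the Komar angular momentum of the horizon, with $G=1$. This is the known dipole identity for horizon multipoles \cite{ABL,AEPV}. Here it shows that the rotation channel is present on every such horizon with $J_H\neq0$.

For Kerr--Newman, let $a_\theta=a\cos\theta$ and $\Sigma=r_h^2+a_\theta^2$. The principal-frame curvature \cite{Chandra} gives
\begin{equation}
\mathcal R^{(L)}-i\mathcal R^{(T)}
=-\frac{2M}{(r_h-ia_\theta)^3}
+\frac{2Q^2}{\Sigma(r_h-ia_\theta)^2}+\frac{Q^2}{\Sigma^2}.
\end{equation}
Our frame differs from the principal frame by a boost and a null rotation about $k$. By Eq.~\eqref{eq:weights}, neither changes these components. Explicitly,
\begin{equation}
\begin{aligned}
\mathcal R^{(L)}&=\frac{Q^2(3r_h^2-a_\theta^2)-2Mr_h(r_h^2-3a_\theta^2)}{\Sigma^3},\\
\mathcal R^{(T)}&=\frac{2a_\theta\,[M(3r_h^2-a_\theta^2)-2Q^2r_h]}{\Sigma^3}.
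\end{aligned}
\label{eq:KN}
\end{equation}

The inequalities $r_h\geq M$ and $a^2+Q^2\leq M^2$ give $Ma_\theta^2+2Q^2r_h\leq2Mr_h^2$. The square bracket is therefore positive. For $a\neq0$, the rotation channel vanishes only on the equator. A polarization $s_\perp\propto\cos\theta$, parallel to the spin of the hole, is pushed outward in both hemispheres. By Eq.~\eqref{eq:response}, it lowers the density at fixed horizon data.

The boost channel vanishes where
\begin{equation}
a^2\cos^2\theta=r_h^2\,\frac{2Mr_h-3Q^2}{6Mr_h-Q^2}.
\end{equation}
At $a=0$, this is the value $|Q|/M=2\sqrt2/3$ of Ref.~\cite{LP}. For Kerr, zeros exist when $|a|/M\geq\sqrt3/2$. This is the rotation at which the Gaussian curvature at the poles changes sign \cite{Smarr}.

The zero of the local spherical response is not a zero of the global response. At the spinless sonic point, $Y'=0$ gives
\begin{equation}
\widehat\kappa(r_s)=\frac{2\alpha\,\mathcal N^2}{(1-\alpha)Nr}\bigg|_{r_s}>0.
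\end{equation}
The rate shift in Eq.~\eqref{eq:shift} therefore has the sign of $\varsigma s_\parallel$ for every Reissner--Nordstr\"om charge, including $|Q|/M=2\sqrt2/3$ and $|Q|=M$. For Schwarzschild, $r_s=(1+3\alpha)M/(2\alpha)$, and
\begin{equation}
\Delta\ln\Phi=\frac{4\alpha}{(1+3\alpha)^2}\frac{\varsigma s_\parallel}{Mh_\infty}.
\end{equation}

On Myers--Perry, a weak spin parallel to the rotation reduces the accretion rate for every $a\neq0$. At $a=0$, the sonic radius obeys $m/r_s^2=3\alpha/(1+2\alpha)$. For slow rotation,
\begin{equation}
\Delta\ln\Phi=-\frac{9\alpha}{(1+2\alpha)^2}\frac{a\,\varsigma s_\perp}{mh_\infty}+\mathcal O(a^3).
\end{equation}

\section{Discussion and conclusions}

The stationary string-Carroll spin fluid is solvable on any Killing horizon with a compact cross section and constant surface gravity. Its solution is Eq.~\eqref{eq:limit}, for any admissible equation of state and to all orders in the spin. Equation~\eqref{eq:convergence} shows that this limit describes actual solutions of the Ward system.

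The spherical response of Ref.~\cite{LP} is the linear term of the boost channel. Its high order and its disappearance under the Frenkel condition both depend on $d\varpi=0$. On a rotating horizon, ordinary spatial spin produces the leading response.

For weak spin, the sonic pole of the near-horizon solution marks a fold and not a passage to subsonic flow. Smooth passage in the limiting theory with constant sound speed occurs only at the threshold \eqref{eq:threshold}. Flows from infinity cross the sonic point at a finite radius, with the exact rate \eqref{eq:rate} in the two symmetric families.

We have not proved passage through a sonic surface at finite $\lambda$ on a horizon without spatial symmetry. We also have not constructed a global flow on Kerr. Stability, shocks, dissipation, derivative spin transport, and backreaction are not addressed.

\section*{Data Availability statement}
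All results are analytic, and no data were used.

\appendix

\section{Frame algebra and hyperbolic estimate}
\label{app:estimate}

Extend $e_a$ away from $r=0$ by the positive square root of $\gamma(r)^{-1}\gamma(0)$. Changes of local frame are then independent of $r$, and the unknowns are sections of a fixed vector bundle over $\mathcal S$. The commutators of Eq.~\eqref{eq:frame} are
\begin{equation}
\begin{aligned}
[E_+,E_-]&=-\tfrac12f_rE_--\epsilon\,\partial_r(r\omega^A)e^a_AE_a,\\
[E_-,E_a]&=-\lambda(\partial_re_a^A)e^b_AE_b,\\
[E_+,E_a]&=\left(\tfrac12f\partial_re_a^A-r[\omega,e_a]^A\right)e^b_AE_b\\
&\quad+\frac{\epsilon\,e_a(f)}{2\lambda}E_-,\\
[E_a,E_b]&=\epsilon\,c_{ab}{}^cE_c,
\end{aligned}
\end{equation}
where $[e_a,e_b]=c_{ab}{}^ce_c$. Since $f=\mathcal O(r)$ and $r=\lambda\rho$, all coefficients are smooth in $\epsilon$. At $\epsilon=0$, only $[E_+,E_-]=-\kappa E_-$ survives. Each coefficient is even or odd in $\epsilon$ according to its number of transverse indices. The Koszul formula transfers these properties to the connection.

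To find the principal part, use coordinates $y^j=(\eta,u^a)$ on the unit hyperboloid. The vectors $t_j^I=\partial u^I/\partial y^j$ are orthogonal to $u$. Define
\begin{equation}
\begin{gathered}
K_{IJ}=-\frac{\partial^2\mathcal E}{\partial n^I\partial n^J},\qquad
K_0=-K(u,u)=\frac{hc_s^2}{n},\\
K_j=K(u,t_j),\qquad K_{jj'}=K(t_j,t_{j'}).
\end{gathered}
\end{equation}
At fixed $s$, one has $dp_I=K_{IJ}dn^J$ and $dP=-n^Idp_I$. These relations give
\begin{equation}
\begin{aligned}
dn&=\frac{dP}{nK_0}+\frac{nK_j}{K_0}dy^j,\\
t_j^Idp_I&=\frac{K_j}{nK_0}dP+nM_{jj'}dy^{j'},
\end{aligned}
\end{equation}
where $M_{jj'}=K_{jj'}+K_jK_{j'}/K_0$. Since $K_0>0$, we may use $P$ in place of $n$.

Let a dot denote $u^IE_I$ acting on components. The polarization is differentiated only in the combination $\dot s$, which the spin equation expresses without derivatives. Up to terms with no derivatives of the unknowns, the left sides of Eqs.~\eqref{eq:scaled} are therefore equivalent to
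\begin{equation}
\begin{gathered}
\frac{\dot P}{n^2K_0}+\frac{K_j}{K_0}\dot y^j+t_j^IE_Iy^j,\\
\frac{K_j}{K_0}\dot P+n^2M_{jj'}\dot y^{j'}+t_j^IE_IP,\\
\dot s^{KL}.
\end{gathered}
\end{equation}
The momentum equation has been projected on $t_j$. Its $u$ projection is redundant for every $b$, by the identity in Sec.~\ref{sec:ward}. The displayed operator is symmetric in the unknowns $\mathsf U=(P,y^j,s^{KL})$.

In an aligned state, the symmetries used for Eq.~\eqref{eq:aligned} give $K_j=0$, $K_{\eta a}=0$, and $K_{\eta\eta}=h/n$. On the limiting solution, minus the coefficient of $\partial_\rho\mathsf U$ is
\begin{equation}
U\left[
\begin{pmatrix}(nhc_s^2)^{-1}&-V^{-1}\\-V^{-1}&nh\end{pmatrix}
\oplus n^2K_{ab}\oplus\mathbf 1\right].
\end{equation}
The first block has determinant $c_s^{-2}-V^{-2}$. The matrix is thus positive definite for admissible states with $V>c_s$. By compactness, it remains uniformly positive near the limiting solution for small $|\epsilon|$.

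We use the standard theory of quasilinear symmetric hyperbolic systems with smooth coefficients on a compact manifold \cite{Kato,Taylor}. Smooth data have a unique smooth local solution. That solution continues as long as it stays in a compact part of the region of hyperbolicity and its $C^1$ norm remains bounded.

Let $\mathsf U_0$ be the limiting solution, put $\mathsf W=\mathsf U-\mathsf U_0$, and fix an integer $\ell>d/2$. Because the coefficients are smooth in $\epsilon$, $\mathsf U_0$ solves the full system up to a residual that is $\mathcal O(\epsilon)$ in $H^\ell(\mathcal S)$. The initial value of $\mathsf W$ has the same order. While $\|\mathsf W\|_\ell$ is below a fixed small constant, the $H^\ell$ energy estimate gives
\begin{equation}
\|\mathsf W(\rho)\|_\ell\leq C|\epsilon|
+C\int_0^\rho\|\mathsf W(\rho')\|_\ell\,d\rho'.
\end{equation}
The constant $C$ is uniform in $(q,b)$. Gronwall's inequality yields $\|\mathsf W\|_\ell\leq C|\epsilon|e^{C\rho_*}$. For small $|\epsilon|$, the assumed bound is never reached. Since $H^\ell(\mathcal S)$ embeds in $C^1$, the solution extends to $\rho_*$.

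Difference quotients in $\epsilon$, $q$, $b$, or a parameter of the data satisfy linear symmetric hyperbolic systems with uniformly bounded coefficients. Applying the energy estimate to them inductively proves smooth dependence on all these parameters. This completes the proof of Eq.~\eqref{eq:convergence}.

The argument also covers dust, for which $\mathcal E$ is homogeneous of degree one in $n^\mu$ and $P=0$. If $K_{ab}$ is positive and $V>0$, the equations for $(y^j,s)$ form a symmetric hyperbolic system by themselves. The density then follows from a linear transport equation.

\section{Global minimum and analytic checks}
\label{app:checks}

Let $Y_0$ denote $Y$ at zero spin, and put $\vartheta=(1-\alpha)/(2\alpha)$. For Reissner--Nordstr\"om, with horizons $r_\pm$,
\begin{equation}
\ln Y_0=2\ln r-\vartheta\sum_\pm\ln\left(1-\frac{r_\pm}r\right).
\end{equation}
For Myers--Perry, with $2r_\pm^2=m\pm\sqrt{m^2-4ma^2}$,
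\begin{align}
\ln Y_0={}&3\ln r-\vartheta\sum_\pm\ln\left(1-\frac{r_\pm^2}{r^2}\right)\nonumber\\
&+\frac1{2\alpha}\ln\left(1+\frac{ma^2}{r^4}\right).
\end{align}
Every term is convex in $\ln r$, and the $r_+$ term has a strictly positive second derivative. Hence $Y_0$ has a unique nondegenerate minimum, also when $r_-=r_+$.

Equations~\eqref{eq:Bsph} and \eqref{eq:BMP} show that $\ln(Y/Y_0)$ tends to zero with the spin, uniformly on $[r_h,\infty)$ together with two derivatives. The global minimum therefore stays in a fixed compact interval, on which strict convexity persists. It remains unique and nondegenerate.

Next we compare Eq.~\eqref{eq:response} with the fixed-radius formulas of Ref.~\cite{LP}. Their parameter is $y=(1-V)/(1+V)$, and their denominator is
\begin{equation}
D_0=(1-y)^2-\alpha(1+y)^2=(1+y)^2(V^2-\alpha).
\end{equation}
The factors in their enthalpy and rapidity corrections simplify to
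\begin{equation}
\begin{gathered}
1+\frac{4y}{D_0}=\frac{1-\alpha}{V^2-\alpha},\\
1+\frac{2y[1+\alpha-(1-\alpha)y]}{D_0}=\frac{(1-\alpha)V}{V^2-\alpha}.
\end{gathered}
\end{equation}
Their function $g(\rho)$ corresponds to $q\mathcal F\rho/B$, and $\Delta\ln(nh)=(1+\alpha)\Delta n/n$. Both of their corrections follow from Eq.~\eqref{eq:response} with $d\varpi=0$.

Finally, the signs in Eq.~\eqref{eq:KN} can be checked on the north axis of Kerr--Newman. The induced metric there is $-Fdt^2+dr^2/F$, with $F=1-(2Mr-Q^2)/(r^2+a^2)$. For $\xi=\partial_t$, the orthonormal components of $\nabla\xi$ are
\begin{equation}
\nabla_0\xi_1=\frac{F'}2,\qquad
\nabla_2\xi_3=-\frac{a(2Mr-Q^2)}{(r^2+a^2)^2}.
\end{equation}
The identity $\nabla_\mu\nabla_\sigma\xi_\tau=R_{\tau\sigma\mu\nu}\xi^\nu$ shows that their radial derivatives are $R_{0101}$ and $R_{0123}$. These derivatives reproduce Eq.~\eqref{eq:KN} at $\theta=0$. At large $r$, the second gives the repulsive force $6Ma\,\varsigma s_\perp/r^4$ between parallel spins, in agreement with Ref.~\cite{Wald}.

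\begin{thebibliography}{99}
\bibitem{Donnay} L.~Donnay and C.~Marteau, Class. Quantum Grav. \textbf{36}, 165002 (2019).
\bibitem{Bagchi23} A.~Bagchi, A.~Banerjee, J.~Hartong, E.~Have, K.~S.~Kolekar, and M.~Mandlik, \emph{Strings near black holes are Carrollian}, arXiv:2312.14240.
\bibitem{Bagchi26} A.~Bagchi, A.~Bhattacharya, S.~R.~Iyer, and K.~Narayan, \emph{Black hole near horizons through the looking glass}, arXiv:2602.20267.
\bibitem{Shinde} A.~Shinde and M.~Mandlik, arXiv:2610.05460.
\bibitem{Hongo} M.~Hongo, X.-G.~Huang, M.~Kaminski, M.~Stephanov, and H.-U.~Yee, JHEP \textbf{11} (2021) 150.
\bibitem{Gallegos} A.~D.~Gallegos, U.~G\"ursoy, and A.~Yarom, SciPost Phys. \textbf{11}, 041 (2021).
\bibitem{Armas} J.~Armas and A.~Jain, \emph{Thermodynamics of ideal spin fluids and pseudo-gauge ambiguity}, arXiv:2601.14421.
\bibitem{Abboud} N.~Abboud, L.~Gavassino, R.~Singh, and E.~Speranza, \emph{Perfect spinfluid: A divergence-type approach}, arXiv:2506.19786.
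\bibitem{Shukla} A.~Shukla, R.~Singh, and P.~Soni, \emph{Carroll hydrodynamics with spin}, arXiv:2601.15023.
\bibitem{LP} N.~J.~L.~S.~Lobos and R.~C.~Pantig, \emph{Curvature-driven spin transport in rank-two string-Carroll hydrodynamics}, arXiv:2609.01634.
\bibitem{Wald} R.~M.~Wald, Phys. Rev. D \textbf{6}, 406 (1972).
\bibitem{AEPV} A.~Ashtekar, J.~Engle, T.~Pawlowski, and C.~Van Den Broeck, Class. Quantum Grav. \textbf{21}, 2549 (2004).
\bibitem{Michel} F.~C.~Michel, Astrophys. Space Sci. \textbf{15}, 153 (1972).
\bibitem{Chaverra} E.~Chaverra and O.~Sarbach, \emph{Radial accretion flows on static spherically symmetric black holes}, arXiv:1501.01641.
\bibitem{Babichev} E.~Babichev, S.~Chernov, V.~Dokuchaev, and Yu.~Eroshenko, \emph{Perfect fluid and scalar field in the Reissner--Nordstr\"om metric}, arXiv:0806.0916.
\bibitem{Capasso} D.~Capasso and D.~Sarkar, \emph{Spinning fluids: A group theoretical approach}, arXiv:1210.7731.
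\bibitem{Carter} B.~Carter, in \emph{Relativistic Fluid Dynamics}, Lecture Notes in Mathematics Vol.~1385 (Springer, 1989).
\bibitem{Dixon} W.~G.~Dixon, Proc. R. Soc. London A \textbf{314}, 499 (1970).
\bibitem{KL} H.~K.~Kunduri and J.~Lucietti, Living Rev. Relativ. \textbf{16}, 8 (2013).
\bibitem{ABL} A.~Ashtekar, C.~Beetle, and J.~Lewandowski, Phys. Rev. D \textbf{64}, 044016 (2001).
\bibitem{MP} R.~C.~Myers and M.~J.~Perry, Ann. Phys. (N.Y.) \textbf{172}, 304 (1986).
\bibitem{KLR} H.~K.~Kunduri, J.~Lucietti, and H.~S.~Reall, Phys. Rev. D \textbf{74}, 084021 (2006).
\bibitem{Chandra} S.~Chandrasekhar, \emph{The Mathematical Theory of Black Holes} (Oxford University Press, 1983).
\bibitem{Smarr} L.~Smarr, Phys. Rev. D \textbf{7}, 289 (1973).
\bibitem{Kato} T.~Kato, Arch. Ration. Mech. Anal. \textbf{58}, 181 (1975).
\bibitem{Taylor} M.~E.~Taylor, \emph{Partial Differential Equations III}, 2nd ed. (Springer, 2011), Chap.~16.
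\end{thebibliography}

\end{document}
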